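\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Du}{\mathrm{D}u}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\vp}{\varphi}
\newcommand{\veps}{\varepsilon}

\title{\bf The inverse problem for the Toda chain without dressing factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the interior sites of the quantum Toda chain, the known equations in dual variables apply to local operators
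only after these have been multiplied by a string of exponentials. We remove this string. We prove a
reconstruction formula which reaches the $r$-th position from the first one through $r-1$ conjugations by unitary
Baxter operators. It implies that the inverse of the string acts on the separated variables through an explicit
kernel: a product of Gamma functions times a determinant of size $r-1$, whatever the length of the chain.
This gives equations in dual variables for the bare momenta, for exponentials of the positions with arbitrary
complex exponents, and for the whole algebra they generate, which contains the monodromy matrices of all
sub-chains. We also show that difference equations cannot achieve this.
\end{abstract}

\section*{Introduction}

The closed Toda chain describes $N+1$ quantum particles on a line, with Hamiltonian
\begin{equation}
H=\sum_{a=1}^{N+1}\frac{p_a^2}{2}+e^{x_1-x_{N+1}}+\sum_{a=1}^{N}e^{x_{a+1}-x_a},\qquad p_a=-i\partial_{x_a}.
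\end{equation}
We take $\hbar=1$. The equations in dual variables for other values of $\hbar$ follow by rescaling the momenta and
spectral parameters and translating the positions.

The spectral problem was solved by separation of variables (SoV), through the work of Gutzwiller \cite{Gu},
Sklyanin \cite{Sk85}, Gaudin and Pasquier \cite{GP}, and Kharchev and Lebedev \cite{KL}. One expands the states over the
functions
\begin{equation}\label{Psi}
\Psi_{y,\veps}=e^{i(\veps-\bar y)x_{N+1}}\,\vp_y(x_1,\dots,x_N),\qquad \bar y=y_1+\dots+y_N .
\end{equation}
Here $\vp_y$ is the $GL(N,\R)$ Whittaker function, that is, the eigenfunction of the open chain on the first $N$
sites. This expansion is a unitary transform \cite{STS,Wa,KozU}. It maps each joint eigenstate of the conserved
charges to a product $\prod_a\psi(y_a)$, where $\psi$ solves Baxter's equation.

To compute correlation functions from these products, one has to solve the inverse problem. This means converting the
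action of a local operator on the variables $x_a$ of $\Psi_{y,\veps}$ into an action on the dual variables
$(y,\veps)$. In the algebraic Bethe Ansatz, the corresponding problem is solved by conjugating an operator at one end of the
chain with transfer matrices \cite{KMT,MT}. For the Toda chain, Babelon \cite{Ba03,Ba04} found that
\begin{equation}
\E_r=\prod_{a=1}^{r}e^{x_a-x_{N+1}}\qquad\text{and}\qquad \E_rP_r,\quad\text{with}\quad P_r=p_1+\dots+p_r,
\end{equation}
act as difference operators in $y$. Sklyanin \cite{Sk13} gave an algebraic derivation, and Kozlowski \cite{Koz}
extended the result to products of $\E_r$ with entries of sub-chain monodromy matrices. Difference equations of this
kind have since been found for other root systems and boundary conditions \cite{DE15,DE19,BDK} and for the
$q$-deformed chain \cite{SS}. They have also been interpreted through shifted Yangians and Coulomb branches \cite{FKPRW}.

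In the formulae of \cite{Ba03,Ba04,Sk13,Koz} the local operator comes dressed by the string $\E_r$. The bare operators are
obtained as formal quotients of difference operators, such as $P_r=\E_r^{-1}\cdot\E_rP_r$, and such a quotient does
not say how the operator acts on a wave function. To our knowledge, a closed form for $\E_r^{-1}$ was available
only at the ends of the chain. The case $r=N$ is trivial. The cases $r=1$ and $r=N-1$ follow from Stade's identity \cite{St},
which also underlies the dual Baxter operator of Gerasimov, Lebedev and Oblezin \cite{GLO}.

We invert $\E_r$ for every $r$ and $N$, and allow an arbitrary complex exponent at the site $r$
(Theorem \ref{thm-dual}). This extends Stade's identity from the ends of the chain to all its sites. It rests on a
reconstruction formula in the spirit of \cite{KMT} (Theorem \ref{thm-rec}). As a result, every polynomial in the
$p_a$ and $e^{\tau x_a}$, $\tau\in\Cx$, satisfies an explicit equation in dual variables (Proposition \ref{prop-all}).
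The new ingredient is a locality property of the phase of the Baxter operator (Proposition \ref{prop-loc}). It reduces
the problem at the site $r$ to an open chain of length $r$. There the problem is solved by Stade's identity and by the complex
Gustafson integral of Derkachov, Manashov and Valinevich \cite{DMV,DM}.

Section \ref{sec1} collects the known facts that we use and states the locality property. Section \ref{sec2} contains
the solution of the inverse problem. The longer proofs are in three appendices.

\section{The Toda chain and its Baxter operators}\label{sec1}

\subsection{The monodromy matrix and the kernel of the SoV transform}

We write $x=(x_1,\dots,x_N)$, $\bar x=\sum_{a\le N} x_a$ and $\|x\|=\sum_{a\le N}|x_a|$. The vectors $\be_a$ form the standard basis of
$\Cx^N$, and $\be_\sigma=\sum_{a\in\sigma}\be_a$, $\be=\be_1+\dots+\be_N$. A star denotes the complex conjugate or the
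adjoint. The monodromy matrix of the sub-chain $r,\dots,l$ is
\begin{equation}
\begin{pmatrix}A_{r,l}(\lambda)&B_{r,l}(\lambda)\\ C_{r,l}(\lambda)&D_{r,l}(\lambda)\end{pmatrix}
=L_r(\lambda)\cdots L_l(\lambda),\qquad
L_a(\lambda)=\begin{pmatrix}\lambda-p_a&e^{-x_a}\\-e^{x_a}&0\end{pmatrix}.
\end{equation}
For $r<l$ one has $B_{r,l}=A_{r,l-1}e^{-x_l}$, $C_{r,l}=-e^{x_r}A_{r+1,l}$ and $D_{r,l}=-e^{x_r-x_l}A_{r+1,l-1}$, where
$A_{r+1,r}=1$.

We define the Whittaker function by Givental's integral \cite{Gi}. With $x^{(N)}=x$ and $\bar x^{(0)}=0$, it reads
\begin{equation}\label{Giv}
\vp_y(x)=\int\exp\Big\{i\sum_{k=1}^Ny_k\big(\bar x^{(k)}-\bar x^{(k-1)}\big)
-\sum_{k=1}^{N-1}\sum_{j=1}^k\Big(e^{x^{(k)}_j-x^{(k+1)}_j}+e^{x^{(k+1)}_{j+1}-x^{(k)}_j}\Big)\Big\}
\prod_{k=1}^{N-1}\dd^kx^{(k)} .
\end{equation}
This coincides with the Mellin--Barnes integral used in \cite{Koz}, see \cite{GLO,KozU}. It is entire and symmetric in $y$.
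It is an eigenfunction of $h=\frac12\sum_{a\le N}p_a^2+\sum_{a<N}e^{x_{a+1}-x_a}$ with eigenvalue $\frac12\,y\cdot y$. From
\eqref{Giv} one reads off $|\vp_y|\le\vp_0$ for real $y$, as well as
\begin{equation}\label{sym}
\vp_{y+c\be}(x)=e^{ic\bar x}\vp_y(x),\qquad \vp_y(x+t\be)=e^{it\bar y}\vp_y(x),\qquad
\vp_y(x)=\vp_{-y}(-x_N,\dots,-x_1).
\end{equation}
We use four further known results.

\medskip\noindent{\bf Unitarity} \cite{STS,Wa,KozU}. Set
\begin{equation}
\hat f(y)=\int_{\R^N}\vp_{-y}(x)f(x)\,\dd^Nx,\qquad
\dd\mu(y)=\frac{\dd^Ny}{(2\pi)^NN!\prod_{j\ne k}\Gamma(iy_j-iy_k)} .
\end{equation}
Then $f\mapsto\hat f$ extends to a unitary map from $L^2(\R^N)$ onto the symmetric functions in $L^2(\R^N,\dd\mu)$. Its
inverse is $f=\int\hat f(y)\,\vp_y\,\dd\mu(y)$.

\medskip\noindent{\bf Decay} \cite[Proposition 1.1]{Koz}. For real $x$ and bounded $\Im y$, there are $C$ and $M$ such that
\begin{equation}\label{decay}
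|\vp_y(x)|\le Ce^{C\|x\|}(1+\|y\|)^M\exp\Big\{-\frac\pi2\sum_{j<k}|\Re(y_j-y_k)|\Big\}.
\end{equation}
Interior elliptic estimates for the eigenvalue equation of $h$ give a bound of the same form for each $x$-derivative of $\vp_y$.

\medskip\noindent{\bf Stade's identity} (\cite{St}, see also \cite{GLO,OSZ}). For real $y,z$ and $\Re\rho>0$,
\begin{equation}\label{Stade}
\int_{\R^N}\vp_{-z}(x)\,\vp_y(x)\,\exp\Big\{\frac{\rho}{N}\bar x-e^{x_1}\Big\}\,\dd^Nx
=\prod_{j,k=1}^N\Gamma\Big(\frac\rho N+iy_j-iz_k\Big).
\end{equation}

\medskip\noindent{\bf The dressed equations} (\cite{Ba03,Ba04,Sk13} and \cite[Propositions 1.2 and 2.1--2.3]{Koz}). For $1\le l\le N$,
\begin{equation}\label{dressed}
\E_l\,\mathcal X\,\Psi_{y,\veps}=\sum_{\#\sigma=l}c_\sigma(y)\,\chi_\sigma(y)\,\Psi_{y-i\be_\sigma,\veps},
\qquad c_\sigma(y)=\prod_{a\in\sigma,\;b\notin\sigma}\frac{-i}{y_a-y_b}.
\end{equation}
Here $\sigma\subset\{1,\dots,N\}$, and $(\mathcal X,\chi_\sigma)$ is any of the pairs
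\begin{equation}\label{pairs}
(1,1),\quad\Big(P_l,\ \sum_{a\in\sigma}y_a\Big),\quad
\Big(A_{1,l}(\lambda),\ \prod_{a\in\sigma}(\lambda-y_a)\Big),\quad
\Big(A_{l+1,N}(\lambda),\ \prod_{b\notin\sigma}(\lambda-y_b)\Big).
\end{equation}
The last pair is Kozlowski's equation for $\E_{l-1}D_{l,N+1}=-\E_lA_{l+1,N}$.

Finally, \eqref{Psi} and \eqref{sym} give, for $\tau\in\Cx$,
\begin{equation}\label{trivial}
\E_N^\tau\Psi_{y,\veps}=\Psi_{y-i\tau\be,\veps},\qquad e^{\tau x_{N+1}}\Psi_{y,\veps}=\Psi_{y,\veps-i\tau},\qquad
P_{N+1}\Psi_{y,\veps}=\veps\Psi_{y,\veps}.
\end{equation}

\subsection{Unitary Baxter operators and their locality}

For $\Re\gamma>0$, let $q_a=\Gamma(\gamma+ip_a)$. This is the bounded convolution operator in the variable $x_a$ with kernel
$q(x,x')=\exp\{\gamma(x'-x)-e^{x'-x}\}$. Let $v_a=\exp\{-e^{x_{a+1}-x_a}\}$. The Baxter operator of the open chain
\cite{GLO} and its eigenvalues are
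\begin{equation}
Q_N(\gamma)=q_1v_1q_2v_2\cdots v_{N-1}q_N,\qquad
Q_N(\gamma)\,\vp_y=\prod_{k=1}^N\Gamma(\gamma+iy_k)\cdot\vp_y\qquad(y\in\R^N).
\end{equation}
By $|\vp_y|\le\vp_0$ and Fubini's theorem, $Q_N(\gamma)$ multiplies $\hat f$ by this eigenvalue. It is therefore normal and
injective, and it has dense range.

\begin{defin}
For $u=\nu+\frac i2n$ with $\nu\in\R$ and $n\in\mathbb Z$, set
\begin{equation}
\gamma_u=\frac{1+|n|}{2}-i\nu,\qquad \int\Du=\sum_{n\in\mathbb Z}\int_\R\frac{\dd\nu}{2\pi}.
\end{equation}
The unitary Baxter operator $U_N(u)$ is defined by $Q_N(\gamma_u)^*\,U_N(u)=Q_N(\gamma_u)$. It multiplies $\hat f(y)$ by
\begin{equation}\label{Ueig}
\prod_{k=1}^N\frac{\Gamma(\gamma_u+iy_k)}{\Gamma(\gamma_u^*-iy_k)} .
\end{equation}
\end{defin}

Let $\mathcal M_k$ be the algebra of bounded operators on $L^2(\R^k)$ that commute with all bounded functions of $x_k$.
For $N\ge k$, these operators act on the first $k$ variables of $L^2(\R^N)$. Although $U_N(u)$ involves the whole chain,
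conjugation by it extends the support of such an operator by only one site.

\begin{prop}\label{prop-loc}
For each $u$ and each $X\in\mathcal M_k$, there is an $X'\in\mathcal M_{k+1}$, independent of $N$, such that
\begin{equation}
U_N(u)\,X\,U_N(u)^*=X'\qquad\text{for all }N\ge k+1 .
\end{equation}
\end{prop}

The proof is given in Appendix \ref{appA}.

\section{Solution of the inverse problem}\label{sec2}

\subsection{Reconstruction of the positions}

For $\bu=(u_1,\dots,u_m)$, put
\begin{equation}
U_N(\bu)=U_N(u_1)\cdots U_N(u_m),\qquad
\dd\Lambda(\bu)=\frac1{m!}\prod_{j<k}|u_j-u_k|^2\,\prod_{j=1}^m\Du_j .
\end{equation}

\begin{theorem}\label{thm-rec}
Let $1\le m\le N-1$. Let $F\ge0$ be a Borel function on $(0,\infty)$, and let
$F_m(\zeta)=\frac1{(m-1)!}\int_\zeta^\infty(\zeta'-\zeta)^{m-1}F(\zeta')\,\dd\zeta'$. Then
\begin{equation}\label{rec}
e^{-x_1-\dots-x_m}\,F_m\big(e^{x_{m+1}}\big)=\int U_N(\bu)\,F\big(e^{x_1}\big)\,U_N(\bu)^*\,\dd\Lambda(\bu),
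\end{equation}
in the sense that both sides have the same expectation value, in $[0,\infty]$, in every compactly supported
$f\in L^2(\R^N)$.
\end{theorem}

The classical chain suggests this formula, although we do not use it in the proof. There $e^{x_1+\dots+x_m}$ is the
$m\times m$ Hankel determinant of a measure $\sum_a\varrho_a\delta_{y_a}$ \cite{Mo}. Conjugation by $U_N(u)$ corresponds to
$\varrho_a\mapsto|y_a-u|^2\varrho_a$. For $F(\zeta)=e^{-\zeta}$, the right-hand side of \eqref{rec} then becomes a Gaussian
integral over monic complex polynomials of degree $m$, written in terms of their roots.

The operators $U_N(u)$ are diagonal in the dual variables, so \eqref{rec} leads to an explicit kernel. For $1\le r\le N$ define
\begin{equation}
\G_r(\kappa)=\E_{r-1}^{-1}\,e^{-\kappa(x_r-x_{N+1})},\qquad \rho=r-1+\kappa,\qquad\alpha=\frac{\rho}{2N},
\end{equation}
with $\E_0=1$. In particular $\G_r(1)=\E_r^{-1}$. For real $y$ and $z$, set
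\begin{align}
\omega_\rho(u\,|\,z,y)&=\prod_{k=1}^N
\frac{\Gamma(\gamma_u-\alpha+iz_k)}{\Gamma(\gamma_u^*+\alpha-iz_k)}\cdot
\frac{\Gamma(\gamma_u^*-\alpha-iy_k)}{\Gamma(\gamma_u+\alpha+iy_k)},\label{omega}\\
K_{r,\kappa}(z|y)&=\frac1{\Gamma(\kappa)}\prod_{j,k=1}^N\Gamma\Big(\frac\rho N+iy_j-iz_k\Big)\cdot
\det_{0\le a,b\le r-2}\Big[\int u^a(u^*)^b\,\omega_\rho(u\,|\,z,y)\,\Du\Big].\label{K}
\end{align}
The empty determinant equals $1$. We also write $\dd\mu_y(z)=2\pi\,\delta(\bar z-\bar y)\,\dd\mu(z)$.

\begin{theorem}\label{thm-dual}
Let $1\le r\le N$ and $0<\Re\kappa<N-r+1$. For $y\in\R^N$,
\begin{equation}\label{dual}
\G_r(\kappa)\,\Psi_{y,\veps}=\int_{\R^N}K_{r,\kappa}(z|y)\;\Psi_{z+i\frac\rho N\be,\,\veps}\;\dd\mu_y(z).
\end{equation}
The integrals in \eqref{K} and \eqref{dual} converge absolutely. Any differential operator in $x_1,\dots,x_{N+1}$ may be
applied to \eqref{dual} under the integral sign. Moreover, for real $z$ with $\bar z=\bar y$,
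\begin{equation}\label{genStade}
\int_{\R^N}\vp_{-z}(x)\,\vp_y(x)\,\exp\Big\{\frac\rho N\bar x-x_1-\dots-x_{r-1}-e^{x_r}\Big\}\,\dd^Nx
=\Gamma(\kappa)\,K_{r,\kappa}(z|y).
\end{equation}
\end{theorem}

Both theorems are proved in Appendix \ref{appB}.

For $r=1$, formula \eqref{genStade} is Stade's identity. The reflection in \eqref{sym} gives
$K_{r,1}(z|y)=K_{N-r,1}(-z|-y)$ for $r<N$ and $\bar z=\bar y$, see \eqref{S} and \eqref{SK}. A determinant of size $\min(r,N-r)-1$ therefore suffices for $\E_r^{-1}$.
At $r=N-1$ this relation says that the determinant in $K_{N-1,1}$ is a product of Gamma functions. The product agrees with
\cite[Eq.~(3.4)]{DM}, which we do not use in the proof.

\subsection{The bare momenta and sub-chain operators}

\begin{cor}\label{cor-bare}
Let $r,\kappa,y$ be as in Theorem \ref{thm-dual}. Let $1\le l\le N$, and let $(\mathcal X,\chi_\sigma)$ be one of the pairs
\eqref{pairs}. With $z^\sigma=z+i\frac\rho N\be-i\be_\sigma$,
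\begin{equation}\label{bare}
\mathcal X\,\E_l\,\G_r(\kappa)\,\Psi_{y,\veps}
=\int K_{r,\kappa}(z|y)\sum_{\#\sigma=l}c_\sigma(z)\,\chi_\sigma(z^\sigma)\,\Psi_{z^\sigma,\veps}\;\dd\mu_y(z).
\end{equation}
For $1\le r\le N-1$, this includes the following operators.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
operator & $\mathcal X$ & $l$ & $\kappa$\\ \hline
$P_r$,\quad $A_{1,r}(\lambda)$,\quad $A_{r+1,N}(\lambda)$ & the same operator & $r$ & $1$\\
$-D_{r+1,N+1}(\lambda)$ & $A_{r+2,N}(\lambda)$ & $r+1$ & $1$\\
$e^{\tau(x_r-x_{N+1})}$,\quad $r-N<\Re\tau<1$ & $1$ & $r$ & $1-\tau$\\
$e^{x_{r+1}-x_{N+1}}$ & $1$ & $r+1$ & $1$\\
$e^{x_{r+1}-x_r}$,\quad $r\le N-2$ & $1$ & $r+1$ & $2$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
Moving $\E_l$ to the left of $\mathcal X$ replaces $p_a$ by $p_a-i$ for $a\le l$. Hence \eqref{dressed} gives
\[
\mathcal X\E_l\Psi_{y,\veps}=\sum_{\#\sigma=l} c_\sigma(y)\,\chi_\sigma(y-i\be_\sigma)\,\Psi_{y-i\be_\sigma,\veps}.
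\]
Apply $\mathcal X\E_l$ under the integral sign in \eqref{dual}, and note that $c_\sigma$ is invariant under shifts along $\be$.
\end{proof}

In particular, one obtains each momentum $p_r=P_r-P_{r-1}$. Taking $\tau$ imaginary gives the unitary group generated by
$x_r-x_{N+1}$.

\subsection{General operators}

Let $\mathfrak W$ be the algebra generated by all $p_a$ and $e^{\tau x_a}$, with $1\le a\le N+1$ and $\tau\in\Cx$. Let
$\mathfrak D\subset\mathfrak W$ be generated by $\E_l$ and $\E_lP_l$, $l\le N$, and by the operators in \eqref{trivial}. The elements of
$\mathfrak D$ act on $\Psi_{y,\veps}$ by explicit difference operators in the dual variables.

\begin{prop}\label{prop-all}
Every $\mathcal O\in\mathfrak W$ is a finite sum of products
\begin{equation}\label{normal}
\mathcal D\cdot\G_{r_1}(\kappa_1)\cdots\G_{r_k}(\kappa_k),\qquad \mathcal D\in\mathfrak D,\quad r_j\le N-1,\quad 0<\Re\kappa_j\le1 .
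\end{equation}
For real $y$, such a product acts on $\Psi_{y,\veps}$ by $k$ successive integrations \eqref{dual}, with the difference
operator for $\mathcal D$ applied to the innermost $\Psi$. Thus $\mathcal O$ satisfies an explicit equation in dual variables.
\end{prop}

\begin{proof}
For a multi-index $n\in\mathbb N^N$, write $P^n=\prod_lP_l^{n_l}$ and $\E^n=\prod_l\E_l^{n_l}$. We have
$[P_r,\E_l]=-i\min(r,l)\,\E_l$. So, for $n'\ge n$, the product $\prod_l(\E_lP_l)^{n_l}\cdot\E^{n'-n}$ equals $P^n\E^{n'}$ plus a
linear combination of terms $P^j\E^{n'}$ with $j\le n$, $j\neq n$. By induction on $n$, we get $P^n\E^{n'}\in\mathfrak D$.

Up to left factors $P_{N+1}$ and $e^{\tau x_{N+1}}$, the algebra $\mathfrak W$ is spanned by products of $P^n\E^n$ with an
exponential of the differences $x_a-x_{N+1}$. Such an exponential is a complex power of $\E_N$ times factors
\[
e^{(j+\tau)(x_r-x_{N+1})}=\big(\E_r\E_{r-1}^{-1}\big)^j\,\E_r\,\G_r(1-\tau),\qquad
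r\le N-1,\quad j\in\mathbb Z,\quad0\le\Re\tau<1 .
\]
These factors commute and $\E_r^{-1}=\G_r(1)$, which proves \eqref{normal}.

Multiplying \eqref{dual} by a power of $\E_N$ shows that it remains true when the first index of $\Psi$ is shifted, on both
sides, by the same complex multiple of $\be$. Now apply \eqref{dual} to the rightmost factor of \eqref{normal}. The remaining factors form a differential
operator, which passes under the integral sign. Repeating this step gives the second claim.
\end{proof}

\begin{cor}
Let $f,g$ be such that $e^{C\|x\|}f$ and $e^{C\|x\|}g$ belong to $L^2(\R^N)$ for every $C$. For $1\le r\le N$ and $r-N<\Re\tau<1$,
\begin{equation}\label{ff}
\langle g,e^{\tau x_r}f\rangle=\int\dd\mu(y)\sum_{\#\sigma=r}c_\sigma(y)\,\hat g(y+i\be_\sigma)^*
\int K_{r,1-\tau}(y|z)\,\hat f\Big(z-i\,\frac{r-\tau}N\,\be\Big)\,\dd\mu_y(z).
\end{equation}
\end{cor}

\begin{proof}
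Put $x_{N+1}=0$. The left-hand side is $\langle\E_rg,\G_r(1-\tau)f\rangle$, which we compute by unitarity. The two
transforms are found by letting $\E_r$ and $\G_r(1-\tau)$ act on $\vp_{-y}$ through \eqref{dressed} and \eqref{dual}.
Fubini's theorem applies by \eqref{decay} and \eqref{Kbound}. Finally, $c_\sigma(-y)^*=c_\sigma(y)$, and \eqref{genStade} gives
$K_{r,\kappa}(-z|-y)=K_{r,\kappa}(y|z)$.
\end{proof}

The eigenfunctions of the closed chain have the form $e^{i\veps x_{N+1}}f(x-x_{N+1}\be)$. The potential is confining in the relative
coordinates, so $f$ has the required decay \cite{Ag}. Taking $\hat f$ and $\hat g$ to be products of solutions of Baxter's
equation, \eqref{ff} gives the form factors of $e^{\tau(x_r-x_{N+1})}$ at any distance $r$.

The last result shows that the integrals cannot be avoided. Let $\mathsf Q_+$ be the set of non-negative integer
combinations of the vectors $\be_a-\be_{a+1}$.

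\begin{prop}\label{prop-nogo}
Let $s\in\Cx^N$, and let $\mathcal O=\sum_{\beta\in\mathsf Q_+}e^{(s-\beta)\cdot x}f_\beta(p_1,\dots,p_N)$ be a finite sum with polynomials
$f_\beta$ and $f_0\ne0$. Suppose that $\mathcal O\vp_y=\sum_{t\in\mathcal T}d_t(y)\,\vp_{y-it}$, with $\mathcal T\subset\Cx^N$ finite and $d_t$
meromorphic. Then $s_a-s_{a+1}$ is a non-negative integer for each $a<N$. If it is zero, then $f_0$ is symmetric in $p_a$ and $p_{a+1}$.
\end{prop}

The proof is in Appendix \ref{appC}. It follows that there is no difference equation for $e^{\tau x_r}$ when $\tau\neq0$ and $1<r<N$.
There is none either for $p_r$, $P_r$, $A_{1,r}(\lambda)$ or $A_{r+1,N}(\lambda)$ when $1\le r<N$. For the last three, any admissible dressing $e^{s\cdot x}$ must have
$s_r-s_{r+1}\ge1$, so the dressing $\E_r$ in \eqref{dressed} is minimal.

\section*{Conclusion}

We have extended the equations in dual variables of the Toda chain from dressed operators to the whole algebra
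generated by the momenta and the exponentials of the positions. For the operators of Corollary \ref{cor-bare} a single
kernel is enough, and the size of its determinant depends on the site but not on $N$. For a general element of the
algebra we obtain an iterated integral, which we have not reduced further. Nor have we studied the behaviour of
\eqref{ff} at large $N$.

The locality argument uses the factorisation of the Baxter operator into one-site and bond operators, its normality, and a
one-site identity. It would be natural to try it on other models solved by separation of variables, starting with the
$q$-deformed chain.

\appendix

\section{Proof of Proposition \ref{prop-loc}}\label{appA}

Fix $u=\nu+\frac i2n$. Write $\gamma=\gamma_u$ and $Q_k=Q_k(\gamma)$, so that $\gamma+\gamma^*=1+|n|$. Let
$\theta_k=(1-e^{x_{k+1}-x_k})_+^{|n|}$, where $(w)_+^{|n|}$ means $w^{|n|}$ for $w>0$ and $0$ otherwise. We set
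$Q_0=v_0=\theta_0=1$.

\subsection*{$\bullet$ A one-site identity}

For $a\ge0$, the substitution $\zeta=e^{-w}$ gives
\begin{multline*}
\int_\R q(w,x)^*\,(1-ae^w)_+^{|n|}\,q(w,x')\,\dd w
=e^{\gamma^*x+\gamma x'}\int_a^\infty(\zeta-a)^{|n|}e^{-\zeta(e^x+e^{x'})}\dd\zeta\\
=e^{-ae^x}\cdot\frac{|n|!\;e^{\gamma^*x+\gamma x'}}{(e^x+e^{x'})^{1+|n|}}\cdot e^{-ae^{x'}} .
\end{multline*}
Setting $a=0$ shows that the middle factor is the kernel of $q^*q$. With $a=e^{-x_{k-1}}$ we thus obtain
$q_k^*\theta_{k-1}q_k=v_{k-1}q_k^*q_kv_{k-1}$. The map $f(x)\mapsto f(-x)^*$ exchanges $q$ and $q^*$. Conjugating by it and
taking $a=e^{x_{k+1}}$, we obtain $q_k\theta_kq_k^*=v_kq_kq_k^*v_k$. Since $q_k$ is normal, it follows that
\begin{equation}\label{onesite}
v_k\,q_k^*\theta_{k-1}q_k\,v_k=v_{k-1}\,q_k\theta_kq_k^*\,v_{k-1}.
\end{equation}

\subsection*{$\bullet$ A local isometry}

We claim that, on $L^2(\R^{k+1})$,
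\begin{equation}\label{polar}
v_kQ_k^*Q_kv_k=Q_k\theta_kQ_k^* .
\end{equation}
This is trivial for $k=0$. For $k\geq1$ we have $Q_k=Q_{k-1}v_{k-1}q_k$, and $Q_{k-1}$ commutes with $q_k$, $q_k^*$ and $v_k$. The induction
hypothesis and \eqref{onesite} give
\[
v_kQ_k^*Q_kv_k=Q_{k-1}\,v_kq_k^*\theta_{k-1}q_kv_k\,Q_{k-1}^*
=Q_{k-1}v_{k-1}q_k\,\theta_k\,q_k^*v_{k-1}Q_{k-1}^*=Q_k\theta_kQ_k^* .
\]
The operator $Q_kv_k$ has dense range. By \eqref{polar}, there is therefore a unique isometry $J$ of $L^2(\R^{k+1})$ such that
\begin{equation}
J\,Q_kv_k=\theta_k^{1/2}Q_k^* .
\end{equation}
It commutes with the bounded functions of $x_{k+1}$, because $Q_kv_k$ and $\theta_k^{1/2}Q_k^*$ do. For $X\in\mathcal M_k$, put
$X'=J^*XJ$. This operator belongs to $\mathcal M_{k+1}$ and does not depend on $N$.

\subsection*{$\bullet$ Comparison with the full chain}

Let $N\ge k+1$, and write $Q_N=Q_kv_kR$ with $R=q_{k+1}v_{k+1}\cdots q_N$. The operator $R$ acts on $x_{k+1},\dots,x_N$ only,
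so $R$ and $R^*$ commute with $Q_k$ and $X$. Also, $X$ commutes with $v_k$ and $\theta_k^{1/2}$. Hence
\begin{equation}\label{two}
Q_N^*X'Q_N=Q_k\,X\,(R^*\theta_kR)\,Q_k^*,\qquad Q_NXQ_N^*=Q_k\,X\,(v_kRR^*v_k)\,Q_k^* .
\end{equation}
For $X=1$ we have $X'=1$, and the two left-hand sides agree because $Q_N$ is normal. Since $Q_k$ is injective and $Q_k^*$
has dense range, this forces $R^*\theta_kR=v_kRR^*v_k$. Returning to \eqref{two} with a general $X$, we get
\[
Q_N^*X'Q_N=Q_NXQ_N^*=Q_N^*\,U_N(u)XU_N(u)^*\,Q_N .
\]
As $Q_N^*$ is injective and $Q_N$ has dense range, $X'=U_N(u)XU_N(u)^*$. \qed

\section{Proof of Theorems \ref{thm-rec} and \ref{thm-dual}}\label{appB}

Set $m=r-1$ and $s=\be_1+\dots+\be_m+\kappa\,\be_{m+1}$, so that $\bar s=\rho=m+\kappa$. Decompose $x=\xi+t\be$, with $\xi$ in the
hyperplane $V=\{\bar\xi=0\}$, and normalise $\dd\xi$ by $\dd^Nx=\dd t\,\dd\xi$. For real $y$ and $z$, define
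\begin{equation}\label{S}
S_s(z|y)=\int_Ve^{-s\cdot\xi}\,\vp_{-z}(\xi)\,\vp_y(\xi)\,\dd\xi .
\end{equation}
This depends on $s$ only modulo $\be$. The main step is to prove that
\begin{equation}\label{SK}
S_s(z|y)=K_{r,\kappa}(z|y)\qquad\text{whenever }\bar z=\bar y .
\end{equation}
Integration over $t$ shows that \eqref{SK} is equivalent to \eqref{genStade}. In the same way, \eqref{Stade} and the reflection in
\eqref{sym} give, for $\bar z=\bar y$ and $\Re\tau>0$,
\begin{equation}\label{ends}
S_{\tau\be_1}(z|y)=\frac{\prod_{j,k}\Gamma(\frac\tau N+iy_j-iz_k)}{\Gamma(\tau)},\qquad
S_{-\tau\be_N}(z|y)=\frac{\prod_{j,k}\Gamma(\frac\tau N-iy_j+iz_k)}{\Gamma(\tau)} .
\end{equation}
In particular, \eqref{SK} holds for $m=0$.

\subsection*{$\bullet$ Estimates}

We first show that, for any $\beta_1,\dots,\beta_{N-1}>0$,
\begin{equation}\label{gauge}
\vp_0(x)\le C_\beta\exp\sum_j\beta_j(x_j-x_{j+1}).
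\end{equation}
At $y=0$, the integrand of \eqref{Giv} is a product of factors $\exp(-e^{-d})$. Here $d$ runs over the differences
$x_j^{(k+1)}-x_j^{(k)}$ and $x_j^{(k)}-x_{j+1}^{(k+1)}$. For $j<l$ and $k=N-l+j$, the differences along the path
\[
x^{(N)}_j,\ x^{(N-1)}_j,\ \dots,\ x_j^{(k)},\ x_{j+1}^{(k+1)},\ \dots,\ x_l^{(N)}
\]
add up to $x_j-x_l$, and every $d$ lies on such a path. The exponent in \eqref{gauge} is a combination of all the
$x_j-x_l$, $j<l$, with positive coefficients. It therefore equals $\sum_d\eta_d\,d$ with all $\eta_d>0$. For $0<\epsilon\le\min\eta_d$ we have
$\exp(-e^{-d})\le Ce^{\eta_dd-\epsilon|d|}$, and the integral of $\prod_de^{-\epsilon|d|}$ is bounded uniformly in $x$. This
proves \eqref{gauge}.

Assume now that $0<\Re\rho<N$. On $V$ we have $s\cdot\xi=\sum_js^{(j)}(\xi_j-\xi_{j+1})$, where $s^{(j)}=j(1-\rho/N)$ for $j\le m$
and $s^{(j)}=\rho(1-j/N)$ for $m<j<N$. All these coefficients have positive real part. On each orthant of the variables
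$\xi_j-\xi_{j+1}$, use \eqref{gauge} with $\beta_j$ small where the variable is positive and large where it is negative.
This shows that $|e^{-s\cdot\xi}|\,\vp_0^2$ and $|e^{-s\cdot\xi}|^2\vp_0^2$ are integrable on $V$, locally uniformly in $\rho$.
Thus $S_s$ is holomorphic in $\kappa$, and it is bounded and continuous in $(z,y)$.

Each of the $2N$ ratios in \eqref{omega} has modulus $|\Gamma(w)/\Gamma(w+2\Re\alpha)|$, for some $w$ with
$\Re w\ge\frac12-\Re\alpha>0$. Here $|w|$ is comparable to $1+|u-z_k|$ or to $1+|u-y_k|$. Stirling's formula gives, locally uniformly in $\rho$,
\begin{equation}\label{ombound}
|\omega_\rho(u\,|\,z,y)|\le C\,(1+\|y\|+\|z\|)^{2\Re\rho}\,(1+|u|)^{-2\Re\rho}.
\end{equation}
In \eqref{K} we have $a+b\le2m-2$, so the integrals converge absolutely when $\Re\kappa>0$. Hence $K_{r,\kappa}$ is continuous in $(z,y)$ and
holomorphic in $0<\Re\kappa<N-m$, and
\begin{equation}\label{Kbound}
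|K_{r,\kappa}(z|y)|\le C\,(1+\|y\|+\|z\|)^M\exp\Big\{-\frac\pi2\sum_{j,k}|y_j-z_k|\Big\}.
\end{equation}
By Andr\'eief's identity, the determinant in \eqref{K} equals $\int\prod_{j=1}^m\omega_\rho(u_j\,|\,z,y)\,\dd\Lambda(\bu)$.

\subsection*{$\bullet$ An equivalent operator identity}

In this step and the next two, $m\ge1$, $N\ge m+1$ and $0<\kappa<1$. Then $0<\alpha<\frac12$.

Let $\mathcal G$ be the space of those $f\in L^2(\R^N)$ for which $\hat f$ is holomorphic in $\max_k|\Im y_k|<\frac12$ and is
$O(e^{-c\|y\|^2})$, for some $c>0$, in every narrower poly-strip. For $f\in\mathcal G$ we may shift the contour along $\be$ in
the inversion formula. This gives
\[
e^{-\alpha\bar x}f(x)=\int\hat f(y-i\alpha\be)\,e^{it\bar y}\,\vp_y(\xi)\,\dd\mu(y).
\]
Write $e^{-s\cdot x}=e^{-2\alpha\bar x}e^{-s\cdot\xi}$, apply Parseval's formula in $t$, and then integrate over $\xi$. For $f,g\in\mathcal G$ we get
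\begin{equation}\label{form}
\langle g,e^{-s\cdot x}f\rangle=\iint\hat g(z-i\alpha\be)^*\,S_s(z|y)\,\hat f(y-i\alpha\be)\,\dd\mu_y(z)\,\dd\mu(y).
\end{equation}
The exchange of integrals is justified by $|\vp_y|\le\vp_0$ and the integrability of $e^{-s\cdot\xi}\vp_0^2$. In particular,
$\mathcal G$ is contained in $\mathcal H_N=L^2\big(\R^N,(1+e^{-s\cdot x})\,\dd^Nx\big)$.

Formula \eqref{form} also holds with $s$ replaced by $\rho\be_1$. By \eqref{Ueig}, $U_N(\bu)^*$ preserves $\mathcal G$. Replacing $f,g$ by
$U_N(\bu)^*f,U_N(\bu)^*g$ multiplies the integrand by $\prod_j\omega_\rho(u_j\,|\,z,y)$. We integrate over $\bu$, which
\eqref{ombound} allows, and use \eqref{ends}. The result is
\begin{multline}\label{form2}
\frac{\Gamma(\rho)}{\Gamma(\kappa)}\int\big\langle U_N(\bu)^*g,\,e^{-\rho x_1}U_N(\bu)^*f\big\rangle\,\dd\Lambda(\bu)\\
=\iint\hat g(z-i\alpha\be)^*\,K_{r,\kappa}(z|y)\,\hat f(y-i\alpha\be)\,\dd\mu_y(z)\,\dd\mu(y).
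\end{multline}
Consequently, \eqref{SK} implies that, for all $f\in\mathcal G$,
\begin{equation}\label{op}
\mathcal B_N(f):=\frac{\Gamma(\rho)}{\Gamma(\kappa)}\int\big\|e^{-\rho x_1/2}\,U_N(\bu)^*f\big\|_{L^2}^2\,\dd\Lambda(\bu)
=\big\|e^{-s\cdot x/2}f\big\|_{L^2}^2 .
\end{equation}
Conversely, \eqref{op} on $\mathcal G$ implies \eqref{SK}. Indeed, by polarisation the right-hand sides of \eqref{form} and \eqref{form2}
then agree. Both kernels are continuous, polynomially bounded, and symmetric in $y$ and in $z$. It is therefore enough to take for
$\hat f(\cdot-i\alpha\be)$ and $\hat g(\cdot-i\alpha\be)$ symmetrised Gaussians that concentrate at given points $y$ and $z$ with $\bar y=\bar z$.

\subsection*{$\bullet$ The chain of length $m+1$}

We use the complex Gustafson integral, found in \cite{DMV} and proved directly in \cite[Eqs.~(2.3a), (2.11)]{DM}. Write
$\boldsymbol\Gamma(w)=\Gamma(w)/\Gamma(1-w)$. Let $a_k,b_k$, $1\le k\le m+1$, have positive real parts, with
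$\Re\sum_k(a_k+b_k)<1$. Then
\begin{equation}
\int\prod_{j=1}^m\prod_{k=1}^{m+1}
\frac{\Gamma(\frac{|n_j|}2+a_k+i\nu_j)\,\Gamma(\frac{|n_j|}2+b_k-i\nu_j)}
{\Gamma(\frac{|n_j|}2+1-a_k-i\nu_j)\,\Gamma(\frac{|n_j|}2+1-b_k+i\nu_j)}\;\dd\Lambda(\bu)
=\frac{\prod_{j,k=1}^{m+1}\boldsymbol\Gamma(a_j+b_k)}{\boldsymbol\Gamma\big(\sum_k(a_k+b_k)\big)} .
\end{equation}
Let $N=m+1$ and $\bar z=\bar y$. Take $a_k=\frac12-\alpha-iy_k$ and $b_k=\frac12-\alpha+iz_k$. The integrand becomes
$\prod_j\omega_\rho(u_j\,|\,z,y)$, and
\[
a_j+b_k=1-\frac\rho N-iy_j+iz_k=\frac{1-\kappa}N-iy_j+iz_k,\qquad\sum_k(a_k+b_k)=1-\kappa .
\]
Together with \eqref{ends}, this gives
\[
K_{N,\kappa}(z|y)=\frac{\prod_{j,k}\Gamma(\frac{1-\kappa}N-iy_j+iz_k)}{\Gamma(1-\kappa)}=S_{-(1-\kappa)\be_N}(z|y).
\]
Since $s=\be-(1-\kappa)\be_N$, this is \eqref{SK}. So \eqref{op} holds on $\mathcal G$ when $N=m+1$.

We extend \eqref{op} to $\mathcal H_{m+1}$, showing first that $\mathcal G$ is dense there. The operator $h$ has a non-negative
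potential, so it is essentially self-adjoint on $C_c^\infty$. Its closure thus multiplies $\hat f$ by $\frac12\,y\cdot y$. For $f\in C_c^\infty$ and $\epsilon>0$, the bound
\eqref{decay} shows that $f_\epsilon=e^{-\epsilon h}f$ lies in $\mathcal G$. Trotter's formula gives
$|f_\epsilon|\le e^{\epsilon\Delta/2}|f|$, so $e^{-s\cdot x}f_\epsilon$ stays bounded in $L^2$ as $\epsilon\to0$. Since $f_\epsilon\to f$ in $L^2$,
the Cauchy--Schwarz inequality gives $f_\epsilon\to f$ in $\mathcal H_{m+1}$. This proves the density.

Now let $f\in\mathcal H_{m+1}$, and let $f_k\in\mathcal G$ converge to $f$ in that space. By Fatou's lemma, $\mathcal B_{m+1}$ is lower
semicontinuous on $L^2$. Therefore
\[
\mathcal B_{m+1}(f-f_k)\le\liminf_{l\to\infty}\mathcal B_{m+1}(f_l-f_k)=\big\|e^{-s\cdot x/2}(f-f_k)\big\|_{L^2}^2\longrightarrow0 .
\]
Since $\mathcal B_{m+1}^{1/2}$ satisfies the triangle inequality, \eqref{op} holds for $f$.

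\subsection*{$\bullet$ Chains of arbitrary length}

Let $N\ge m+1$, and let $F$ be bounded. Then $F(e^{x_1})\in\mathcal M_1$, and $m$ applications of Proposition \ref{prop-loc} give
\[
U_N(\bu)\,F(e^{x_1})\,U_N(\bu)^*=U_{m+1}(\bu)\,F(e^{x_1})\,U_{m+1}(\bu)^* .
\]
Take $F(\zeta)=\min(\zeta^{-\rho},k)$ and let $k\to\infty$. Monotone convergence and Tonelli's theorem yield
\[
\mathcal B_N(f)=\int\mathcal B_{m+1}\big(f(\,\cdot\,,x_{m+2},\dots,x_N)\big)\,\dd x_{m+2}\cdots\dd x_N .
\]
The weight $e^{-s\cdot x}$ involves only $x_1,\dots,x_{m+1}$. So if $f\in\mathcal H_N$, almost all of its slices lie in
$\mathcal H_{m+1}$, and the previous step applies to them. Hence \eqref{op} holds on $\mathcal H_N$, and in particular on $\mathcal G$.
This proves \eqref{SK} for all $N\ge m+1$ and $0<\kappa<1$. By analytic continuation, \eqref{SK} holds for $0<\Re\kappa<N-m$.

\subsection*{$\bullet$ End of the proof of Theorem \ref{thm-rec}}

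Fix a compactly supported $f\in L^2(\R^N)$. The expectation value of each side of \eqref{rec} is the integral of $F$ against
a positive Borel measure on $(0,\infty)$. For $F(\zeta)=\zeta^{-\rho}$ one has
$F_m(\zeta)=\zeta^{-\kappa}\,\Gamma(\kappa)/\Gamma(\rho)$. So \eqref{op} says that the Mellin transforms of the two measures are finite and equal
for $m<\rho<m+1$. The measures therefore coincide. \qed

\subsection*{$\bullet$ End of the proof of Theorem \ref{thm-dual}}

Let $m\ge0$ and $0<\Re\kappa<N-m$, and fix $y\in\R^N$. The density of $\mu$ is at most a polynomial times
$\exp\{\pi\sum_{j<k}|z_j-z_k|\}$, and $\sum_{j<k}|z_j-z_k|\le(N-1)\|z\|$. By \eqref{decay} and \eqref{Kbound}, the integrand of
\eqref{dual} is thus bounded by a polynomial in $z$ times $e^{-\pi\|z\|/2}$, locally uniformly in the positions. The same holds for its
derivatives in the positions. This gives the absolute convergence and allows differentiation under the integral sign.

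The function $f(x)=e^{-t^2}e^{-s\cdot\xi}\vp_y(\xi)$ is in $L^2$ and is integrable against $\vp_0$. Its transform is
$\hat f(z)=\sqrt\pi\,e^{-\bar z^2/4}S_s(z|y)$. The functions $S_s(z|y)$ and $\vp_z(\xi)$, and the measure $\mu$, are invariant under
real translations of $z$ along $\be$. In the inversion formula at $t=0$, the integration over $\bar z$ therefore factors out and
gives $2\pi$. With \eqref{SK}, we obtain
\[
e^{-s\cdot\xi}\,\vp_y(\xi)=\int K_{r,\kappa}(z|y)\,\vp_z(\xi)\,\dd\mu_y(z).
\]
The inversion formula is valid pointwise here, because it converges locally uniformly and $f$ is continuous. Multiplying by
$e^{(i\bar y-\rho)t}\,e^{(i\veps-i\bar y+\rho)x_{N+1}}$ and using \eqref{sym} gives \eqref{dual}. \qed

\section{Proof of Proposition \ref{prop-nogo}}\label{appC}

For generic $y$, the Whittaker function has the convergent expansion \cite{Ha}
\[
\vp_y=\sum_{w\in\mathfrak S_N}\mathfrak c(wy)\,M_{wy},\qquad
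\mathfrak c(y)=\prod_{j<k}\Gamma(iy_j-iy_k),\qquad
M_y=\sum_{\beta\in\mathsf Q_+}m_\beta(y)\,e^{(iy-\beta)\cdot x},\quad m_0=1 .
\]
The coefficients of such an exponential series are determined by its sum. We may assume that no $d_t$ vanishes
identically. For generic $y$, the exponents coming from different permutations $w$ are distinct. Keeping those with $w=1$ gives
\[
\mathfrak c(y)\,\mathcal OM_y=\sum_{t\in\mathcal T}d_t(y)\,\mathfrak c(y-it)\,M_{y-it}.
\]
The exponents on the left lie in $iy+s-\mathsf Q_+$, and the coefficient of $e^{(iy+s)\cdot x}$ is $\mathfrak c(y)f_0(y)$. If $t$ is maximal in
$\mathcal T$ for the order defined by $\mathsf Q_+$, the exponent $iy+t$ cannot cancel on the right. Hence
\[
\mathcal T\subset s-\mathsf Q_+,\qquad s\in\mathcal T,\qquad d_s(y)=f_0(y)\,\frac{\mathfrak c(y)}{\mathfrak c(y-is)} .
\]
The same argument, applied to the difference of two such equations, shows that the $d_t$ are determined by $\mathcal O$. Since
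$\vp_y$ is symmetric in $y$, it follows that $\mathcal T$ is invariant under permutations and that $d_{wt}(wy)=d_t(y)$.

Let $w$ exchange $a$ and $a+1$. Then $s-ws=(s_a-s_{a+1})(\be_a-\be_{a+1})$ lies in $\mathsf Q_+$, which is the first claim. If
$ws=s$, then both $d_s(y)$ and $\mathfrak c(y)/\mathfrak c(y-is)$ are invariant under $w$, and hence so is $f_0$. \qed

\end{document}
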